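# A short proof of the uniform-in-submodel bounds for least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchibhotla, Brown, Buja, George and Zhao [1] bounded the estimation error and the linear-representation error of least squares uniformly over all submodels of size at most $k$. Their data are sub-Weibull, either independent or functionally dependent, and no model is assumed. Almost all the work lies in two concentration inequalities. We obtain both from one elementary argument: an exponential supermartingale reduces the problem to a sum of nonnegative variables, and that sum is bounded by deleting its largest terms. The proof quotes no concentration inequality and gives slightly stronger bounds.

## 1. The theorem

Write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_r$ for the $L^r$ norm, and put $L=\log(en)$. Constants $C_\alpha,C_a$ depend only on their subscript.

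Let $(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, $1\le i\le n$, be random vectors, not necessarily identically distributed. Put
$$\hat\Sigma=\frac1n\sum_iX_iX_i^\top,\qquad \hat\Gamma=\frac1n\sum_iX_iY_i,\qquad \Sigma=E\hat\Sigma,\qquad \Gamma=E\hat\Gamma .$$
Fix $1\le k\le p$, and let $M$ range over the nonempty subsets of $\{1,\dots,p\}$ with at most $k$ elements. A subscript $M$ selects a subvector or principal submatrix. The estimator, its target and the linear-representation error are
$$\hat\beta_M=\hat\Sigma_M^{-1}\hat\Gamma_M,\qquad \beta_M=\Sigma_M^{-1}\Gamma_M,\qquad R_M=\hat\beta_M-\beta_M-\Sigma_M^{-1}(\hat\Gamma_M-\hat\Sigma_M\beta_M).$$
With $s_{\min}$ the least singular value, set
$$D=\max_M|\hat\Gamma_M-\Gamma_M|,\qquad \rho=\max_M|\hat\Sigma_M-\Sigma_M|,\qquad \Lambda=\min_Ms_{\min}(\Sigma_M).$$

**Dependence.** Following Wu [15], a real process is *causal* if $U_i=g_i(\dots,\varepsilon_{i-1},\varepsilon_i)$ for a fixed i.i.d. sequence $(\varepsilon_j)$. Let $U_i^{(s)}$ be obtained by replacing $\varepsilon_{i-s}$ with an independent copy. Define
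$$\delta_{s,r}(U)=\max_i\|U_i-U_i^{(s)}\|_r,\qquad [U]_{r,\nu}=\sup_{j\ge0}\,(j+1)^\nu\sum_{s\ge j}\delta_{s,r}(U),$$
$$\mu_r(U)=[U]_{r,0}+\max_i|EU_i|,\qquad \vartheta_r(U,V)=\mu_r(U)[V]_{r,\nu}+\mu_r(V)[U]_{r,\nu}.$$
Note that $[U]_{r,0}=\sum_s\delta_{s,r}(U)\le[U]_{r,\nu}$.

**Assumptions.** Let $\alpha,\nu,K>0$. The three settings of [1] are as follows.

- **(MExp)** The observations are independent, and $E\exp(|W/K|^\alpha)\le2$ for every coordinate $W$ of every $(X_i,Y_i)$.
- **(JExp)** The observations are independent, and the same bound holds for $W=Y_i$ and for all $W=\theta^\top X_i$ with $|\theta|\le1$.
- **(DEP)** Every coordinate process $W$ is causal, with $\max_i|EW_i|\le K$ and $[W]_{r,\nu}\le Kr^{1/\alpha}$ for all $r\ge2$.

Each setting has its own parameters:

| | $\kappa$ | $a$ | $\omega$ | $\sigma(U,V)^2$ |
|---|---|---|---|---|
| (MExp) | $k$ | $2/\alpha$ | $1$ | $n^{-1}\sum_i\operatorname{Var}(U_iV_i)$ |
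| (JExp) | $1$ | $2/\alpha$ | $1$ | $n^{-1}\sum_i\operatorname{Var}(U_iV_i)$ |
| (DEP) | $k$ | $2/\alpha+1/2$ | $\sum_{j=1}^nj^{-1/2-\nu}$ | $\vartheta_4(U,V)^2$ |

Taking suprema over $k$-sparse unit vectors, let $\sigma_\Gamma=\sup_\theta\sigma(\theta^\top X,Y)$ and $\sigma_\Sigma=\sup_\theta\sigma(\theta^\top X,\theta^\top X)$. Their squares are the quantities $\Upsilon^\Gamma_{n,k}$ and $\Upsilon^\Sigma_{n,k}$ of [1]. Finally, put
$$\eta(u)=K^2\omega\,\frac{uL^a+u^a}{n}.$$

**Theorem.**

**(A)** Let $\hat\Sigma,\Sigma,\hat\Gamma,\Gamma$ be arbitrary matrices and vectors with $\Lambda>0$. Whenever $\hat\Sigma_M$ is invertible, and in particular when $\rho<\Lambda$,
$$(\Lambda-\rho)\,|\hat\beta_M-\beta_M|\le D+\rho|\beta_M|,\qquad \Lambda|R_M|\le\rho\,|\hat\beta_M-\beta_M| .$$

**(B)** Assume (MExp), (JExp) or (DEP). Let $t\ge0$ and $u=t+k\log(9ep/k)$. With probability at least $1-6e^{-t}$,
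$$D\le4e\,\sigma_\Gamma\sqrt{u/n}+C_\alpha\sqrt\kappa\,\eta(u)\quad\text{and}\quad \rho\le4e\,\sigma_\Sigma\sqrt{u/n}+C_\alpha\kappa\,\eta(u).$$

**(C)** In the setting of (B), let $n\to\infty$ with $\alpha$ fixed, and put
$$h=k\log(ep/k),\qquad \tau=\max(\sigma_\Gamma,\sigma_\Sigma)\sqrt{h/n}+\kappa\,\eta(h).$$
Suppose that $1/\Lambda$ and $n^{-1}\sum_iEY_i^2$ stay bounded and that $P(\rho\le\Lambda/2)\to1$. (The last condition is automatic if $\tau\to0$ or the covariates are fixed.) Then
$$\max_M|\hat\beta_M-\beta_M|=O_P(\tau),\qquad \max_M|R_M|=O_P(\tau^2).$$

Part (A) gives Theorems 1–4 of [1], with Cauchy–Schwarz for the $\ell_1$ version. Part (B) gives Theorems 5, 8 and 11. Part (C) gives the final rates, Theorems 6 and 9. A few formulas in [1] are false as printed and are corrected above. Section 6 gives the counterexamples and compares the constants.

## 2. Earlier proofs and what is new

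The shortest proof of (A) that I know is the normal-equations argument of [2, Theorem 2.1]. I use it in Euclidean form. The difficulty of the theorem is in (B).

For independent data, [1] quotes Adamczak's inequality [3]; see [4] for a detailed treatment. That route rests on truncation, the Hoffmann-Jørgensen inequality and Talagrand's Orlicz-norm inequality for sums.

For dependent data, the only proof I know is Appendix B of [1], which extends Wu and Wu [5]. It splits the sum into three parts using dyadic finite-memory approximations and cuts each scale into odd and even blocks. It applies Rio's martingale inequality [6] within blocks and Adamczak's inequality across blocks. It then recombines the scales by a weighted Hölder inequality and a separate lemma on series.

Later refinements such as [7, 8] concern independent sums. The dependent Bernstein inequalities of [9] require bounded summands and exponentially decaying dependence, so they do not cover (DEP).

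**The contribution is a single elementary proof of (B) in all three settings.** Both concentration inequalities follow from inequality (3) below, which is the combination of two short lemmas. The proof uses none of the named concentration or moment inequalities above, and it has no symmetrization, block sums or dyadic scales. It also improves [1] in three ways:

- The remainder contains $uL^a+u^a$ in place of $L^au^{\max(1,a)}$.
- The leading constant under (DEP) does not depend on $\nu$.
- At $\nu=1/2$, the dependence factor is of order $\log n$ in place of $(\log n)^{5/2}$.

The ingredients have precedents; what is new is their combination. The product expansion in Lemma 1 comes from the deletion method [10], and it appears for single order statistics in [11]. Lemma 2 varies the supermartingales of Bercu–Touati [12] and Delyon [13], using a scalar inequality in the spirit of Catoni [14]. The decomposition by lags is standard [16], and splitting into residue classes goes back to Hoeffding [17]. The product and net estimates in Section 5 are the routine ones also used in [1].

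## 3. Two lemmas

Fix an integer $q\ge2$. Sums $\sum_m$ run over $1\le m\le\min(q,n)$, and
$$r_m=L+q/m .$$
Thus $r_m\ge2$, $mr_m\ge q$ and $n^{1/r_m}\le e$.

**Lemma 1.** Suppose that $v_1,\dots,v_n\ge0$ can be split into $w$ classes, each consisting of independent variables. Then
$$\Big\|\sum_iv_i\Big\|_q\le\sum_iEv_i+ew\sum_m\max_i\|v_i\|_{r_m}.$$

*Proof.* By the triangle inequality it suffices to treat one class, padded with zeros. Order the variables as $v_1^*\ge\dots\ge v_n^*$, and let $T_m=\sum_{j\ge m}v_j^*$. Deleting fewer than $m$ terms from $\sum_iv_i$ leaves at least $T_m$. Summing over $i_m$, then $i_{m-1}$, and so on, therefore gives
$$\sum_{i_1,\dots,i_m\ \mathrm{distinct}}v_{i_1}\cdots v_{i_m}\ \ge\ T_m^m .$$
Take expectations and use independence:
$$\|T_m\|_m\le\sum_iEv_i. \tag{1}$$
Applied to the variables $v_i^r$, whose trimmed sum is at least $(v_m^*)^r$, this yields
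$$\|v_m^*\|_{mr}\le\Big(\sum_iEv_i^r\Big)^{1/r}\le n^{1/r}\max_i\|v_i\|_r. \tag{2}$$
Now $\sum_iv_i\le T_q+\sum_mv_m^*$. Use (1) for $T_q$, and (2) with $r=r_m$ for $v_m^*$. ∎

Let $\phi(x)=\min(x^2/2,|x|)$.

**Lemma 2.** Let $d_1,\dots,d_n$ be martingale differences for a filtration $(\mathcal G_i)$. For $\lambda>0$, put $v_i=\phi(\lambda d_i)+E[\phi(\lambda d_i)\mid\mathcal G_{i-1}]$. Then
$$\lambda\Big\|\sum_id_i\Big\|_q\le q+\Big\|\sum_iv_i\Big\|_q .$$

*Proof.* For every real $x$,
$$e^{x-\phi(x)}\le1+x+\phi(x).$$
If $|x|\ge2$, the number $1$ lies between the two sides. On $[-2,0]$ use $e^x\le1+x+x^2/2$, and on $[0,2]$ use $x-x^2/2\le\log(1+x)$.

With $c_i=E[\phi(\lambda d_i)\mid\mathcal G_{i-1}]$, it follows that
$$E[e^{\pm\lambda d_i-v_i}\mid\mathcal G_{i-1}]\le e^{-c_i}(1+c_i)\le1 .$$
Hence $Q=\lambda|\sum_id_i|-\sum_iv_i$ satisfies $Ee^Q\le2$, so $EQ_+^q\le2\,q!\le q^q$. The triangle inequality finishes the proof. ∎

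We now combine the lemmas. Suppose that the $v_i$ of Lemma 2 split into $w$ classes as in Lemma 1, and that $\|d_i\|_r\le b_r$ for all $i$ and all $r\ge2$. The definition of $\phi$ and conditional Jensen give
$$Ev_i\le\lambda^2Ed_i^2,\qquad \|v_i\|_r\le\min(2\lambda b_r,\lambda^2b_{2r}^2).$$
Therefore
$$\boxed{\ \Big\|\sum_id_i\Big\|_q\le\frac q\lambda+\lambda\sum_iEd_i^2+ew\sum_m\min\big(2b_{r_m},\,\lambda b_{2r_m}^2\big).\ } \tag{3}$$
The first entry of the minimum handles independent data, and the second handles dependent data.

## 4. Moments of sums

**Proposition 3.** Let $Z_1,\dots,Z_n$ be centered, and let $a>0$. Assume one of the following.

1. They are independent, and $\|Z_i\|_r\le Hr^a$ for $r\ge2$. Put $\sigma^2=n^{-1}\sum_iEZ_i^2$ and $\omega=1$.
2. They are causal, and $[Z]_{r,\nu}\le Hr^{a-1/2}$ for $r\ge2$. Put $\sigma=[Z]_{2,0}$ and $\omega=\sum_{j=1}^nj^{-1/2-\nu}$.

Then, for every integer $q\ge2$,
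$$\Big\|\sum_iZ_i\Big\|_q\le2\sigma\sqrt{qn}+C_aH\omega\,(qL^a+q^a).$$

*Proof.* The sum $\sum_m(q/m)^a$ is at most $q/(1-a)$, $qL$ or $q^aa/(a-1)$, according as $a<1$, $a=1$ or $a>1$. Hence
$$\sum_mr_m^a\le C_a(qL^a+q^a). \tag{4}$$

*Case 1.* Take $d_i=Z_i$ with the natural filtration. The $v_i$ are independent, so $w=1$. Use the first entry of the minimum in (3) and optimize over $\lambda$. This gives the bound $2\sigma\sqrt{qn}+2eH\sum_mr_m^a$. Now apply (4).

*Case 2.* Write $\delta_{s,r}=\delta_{s,r}(Z)$. For $s\ge0$, let
$$d_{i,s}=E[Z_i\mid\varepsilon_{i-s},\dots,\varepsilon_i]-E[Z_i\mid\varepsilon_{i-s+1},\dots,\varepsilon_i],$$
where the second term is $EZ_i=0$ if $s=0$. Equivalently, $d_{i,s}=E[Z_i-Z_i^{(s)}\mid\varepsilon_{i-s},\dots,\varepsilon_i]$. Martingale convergence and Jensen's inequality give
$$Z_i=\sum_{s\ge0}d_{i,s}\ \text{ a.s.},\qquad \|d_{i,s}\|_r\le\delta_{s,r}. \tag{5}$$

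Fix $s$, and let $\mathcal H_i=\sigma(\varepsilon_j:j\ge i-s)$. Conditioning a function of $\varepsilon_{i-s},\dots,\varepsilon_i$ on $\mathcal H_{i+1}$ just integrates out $\varepsilon_{i-s}$. So the $d_{i,s}$, read in the order $i=n,\dots,1$, are martingale differences for $(\mathcal H_i)$. For the same reason, each associated $v_i$ depends only on $\varepsilon_{i-s},\dots,\varepsilon_i$.

The $v_i$ are thus independent within each residue class modulo $s+1$, and (3) holds with $w=w_s=\min(s+1,n)$. Using the second entry of the minimum and optimizing over $\lambda$, we get
$$\Big\|\sum_id_{i,s}\Big\|_q\le2\sqrt q\,\Big(n\delta_{s,2}^2+ew_s\sum_m\delta_{s,2r_m}^2\Big)^{1/2}.$$

A nonincreasing sequence $x_m\ge0$ satisfies $\sqrt m\,x_m\le\sum_lx_l/\sqrt l$. Multiplying by $x_m/\sqrt m$ and summing shows that $(\sum_mx_m^2)^{1/2}\le\sum_mx_m/\sqrt m$. Apply this to $x_m=\delta_{s,2r_m}$, and use $q/m\le r_m$:
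$$\Big\|\sum_id_{i,s}\Big\|_q\le2\sqrt{qn}\,\delta_{s,2}+2\sqrt e\sum_m\sqrt{r_m}\,\sqrt{w_s}\,\delta_{s,2r_m}. \tag{6}$$

It remains to sum over $s$. Since $\sqrt{w_s}\le\sum_{j=1}^{w_s}j^{-1/2}$,
$$\sum_s\sqrt{w_s}\,\delta_{s,r}\le\sum_{j=1}^nj^{-1/2}\sum_{s\ge j-1}\delta_{s,r}\le\omega[Z]_{r,\nu}\le\omega Hr^{a-1/2}.$$
By (5) and (6), therefore, $\|\sum_iZ_i\|_q\le2\sigma\sqrt{qn}+C_aH\omega\sum_mr_m^a$. Now apply (4). ∎

## 5. Proof of the theorem

### Part (A)

We have $s_{\min}(\hat\Sigma_M)\ge\Lambda-\rho$. Put $F=\hat\Sigma_M-\Sigma_M$. The normal equations give
$$\hat\Sigma_M(\hat\beta_M-\beta_M)=\hat\Gamma_M-\Gamma_M-F\beta_M,\qquad \Sigma_MR_M=-F(\hat\beta_M-\beta_M).$$
Take norms. ∎

### Part (B)

*Products.* Fix a $k$-sparse unit vector $\theta$, so that $\sum_j|\theta_j|\le\sqrt k$. Let $U=\theta^\top X$, let $V$ be either $Y$ or $U$, and put $Z_i=U_iV_i-EU_iV_i$. We check that Proposition 3 applies, with $a$ and $\omega$ as in the table and
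$$\sigma\le\sigma_\Gamma,\ \ H=C_\alpha K^2\sqrt\kappa\quad(V=Y);\qquad\qquad \sigma\le\sigma_\Sigma,\ \ H=C_\alpha K^2\kappa\quad(V=U).$$

In the independent settings, the inequality $x^r\le(r/(e\alpha))^{r/\alpha}e^{x^\alpha}$ for $x\ge0$ turns the hypothesis on $W$ into $\|W\|_r\le C_\alpha Kr^{1/\alpha}$. Hence $\|U_i\|_r\le C_\alpha\sqrt\kappa Kr^{1/\alpha}$. The value of $H$ follows from $\|Z_i\|_r\le2\|U_i\|_{2r}\|V_i\|_{2r}$, and the bound on $\sigma$ holds by definition.

Under (DEP), applying (5) to $U_i-EU_i$ gives $\|U_i\|_r\le\mu_r(U)$, and likewise for $V$. Cauchy–Schwarz in the identity
$$Z_i-Z_i^{(s)}=U_i\big(V_i-V_i^{(s)}\big)+V_i^{(s)}\big(U_i-U_i^{(s)}\big)$$
then gives $[Z]_{r,\nu}\le\vartheta_{2r}(U,V)$. Taking $r=2$ bounds $\sigma$. Also, $\vartheta_{2r}$ is a seminorm in each argument and is at most $4K^2(2r)^{2/\alpha}$ on any pair of coordinate processes. This gives the value of $H$.

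*Net.* For each $M$ with exactly $k$ elements, choose a maximal $1/4$-separated subset of the unit sphere of $\mathbb R^M$. By comparing volumes, it has at most $9^k$ points. The union $\mathcal N$ of these sets has at most $(9ep/k)^k=e^{u-t}$ points.

Moving a unit vector to a net point within distance $1/4$ changes a linear form, or a symmetric quadratic form, by at most half its norm. Consequently,
$$D\le2\max_{\theta\in\mathcal N}|\theta^\top(\hat\Gamma-\Gamma)|,\qquad \rho\le2\max_{\theta\in\mathcal N}|\theta^\top(\hat\Sigma-\Sigma)\theta| .$$

These maxima involve at most $2e^{u-t}$ averages $n^{-1}\sum_iZ_i$ of the kind just treated. Take $q=\lfloor u\rfloor\ge3$. By Markov's inequality, each $|\sum_iZ_i|$ exceeds $e$ times the bound of Proposition 3 with probability at most $e^{-q}\le e^{1-u}$. The total failure probability is at most $2e^{1-t}\le6e^{-t}$. Outside this event, both inequalities of (B) hold. ∎

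### Part (C)

Since $u\le(t+4)h$, part (B) gives $D,\rho=O_P(\tau)$. Moreover,
$$0\le\frac1n\sum_iE(Y_i-X_{i,M}^\top\beta_M)^2=\frac1n\sum_iEY_i^2-\beta_M^\top\Sigma_M\beta_M .$$
Thus $\max_M|\beta_M|^2\le(n\Lambda)^{-1}\sum_iEY_i^2=O(1)$. Apply (A) on the event $\{\rho\le\Lambda/2\}$. ∎

## 6. Comparison with the printed statements

The proof is complete. This section only matches the theorem against [1].

### Constants and exponents

Let $n\ge2$. We have $uL^a+u^a\le2L^au^{\max(1,a)}$, and $a$ and $\max(1,a)$ are exactly the exponents in [1].

Next, $u\le1.53\,(t+k\log(3ep/k))$ and $4e\sqrt{1.53}<14$. So our leading constant is below the constant $14$ of [1, Theorem 11]. It is also below the constant $2eB_\nu$ of [1, Theorem 8], since the explicit $B_\nu$ of that paper exceeds $60$.

Finally, put $x=|\nu-1/2|$. Comparing sums with integrals shows that $\omega$ is at most the factor $\Omega_n(\nu)$ of [1]:

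| | Upper bound on $\omega$ | $\Omega_n(\nu)$ |
|---|---|---|
| $\nu>1/2$ | $1+1/x$ | $5\cdot2^\nu/x^3$ |
| $\nu=1/2$ | $L$ | $2^{3/2}(\log_2n)^{5/2}$ |
| $\nu<1/2$ | $n^x/x$ | $5\cdot2^\nu(2n)^x/x^3$ |

The first row uses $(x^3+x^2)2^{-x}<6<5\sqrt2$.

### Corrections

**The definition of $\Lambda$.** The printed definition is the infimum of $|\Sigma\theta|$ over $k$-sparse unit vectors. The proofs in [1] use the quantity defined here, and (A) is false with the printed one. For example, take
$$k=1,\qquad \hat\Sigma=\Sigma=\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad \hat\Gamma-\Gamma=(1,0)^\top .$$
The error for $M=\{1\}$ is $1$, while the printed bound is $2/\sqrt5$.

**The contribution of $\rho$.** The consistency displays in Theorems 6 and 9 of [1] omit $\Upsilon^\Sigma$. Theorem 8 prints $\Upsilon^\Gamma$ for $\Upsilon^\Sigma$ in its bound on $\rho$. One example refutes all three.

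Take $p=k=\alpha=\nu=1$ and $b=\log n$. Let $X_i=1+bB_i$ and $Y_i=1/X_i$, where the $B_i$ are i.i.d. Bernoulli$(b^{-2})$. Then $\hat\Gamma=\Gamma=1$ and $\Sigma=2+2/b$. By the binomial central limit theorem, both $\rho$ and $|\hat\beta-\beta|$ have exact order $b/\sqrt n$ in probability. However, $K=O(b)$, while $\sigma_\Gamma=0$ in the independent settings and $\sigma_\Gamma=O(\sqrt b)$ under (DEP). The printed bounds would give $O_P(\sqrt{b/n})$.

The consistency display in Theorem 9 is in fact the bound for $D$ alone. Restoring the omitted term $\rho|\beta_M|$ also changes its second-order factor from $k^{1/2}$ to $k$, in agreement with Theorems 6(a) and 8 of [1]. Part (C) states this corrected rate, which is the one the argument of [1] supports; I do not claim a version with $k^{1/2}$. The linear-representation rates need no correction.

**Implicit hypotheses.** Bounded second moments of the response are a standing convention of [1], made at the end of its Section 3. Its rate theorems also need $\rho$ to stay away from $\Lambda$, because they divide by $\Lambda-\rho$. Some such condition is necessary, since for $k>n$ the estimator is not even defined. Part (C) states both hypotheses. Part (B) needs neither.

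## References

1. A. K. Kuchibhotla, L. D. Brown, A. Buja, E. I. George and L. H. Zhao. Uniform-in-submodel bounds for linear regression in a model free framework. arXiv:1802.05801.
2. A. K. Kuchibhotla, L. D. Brown, A. Buja and J. Cai. All of linear regression. arXiv:1910.06386.
3. R. Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. *Electron. J. Probab.* 13 (2008).
4. A. K. Kuchibhotla and A. Chakrabortty. Moving beyond sub-Gaussianity in high-dimensional statistics. *Inf. Inference* 11 (2022). arXiv:1804.02605.
5. W. B. Wu and Y. N. Wu. Performance bounds for parameter estimates of high-dimensional linear models with correlated errors. *Electron. J. Stat.* 10 (2016).
6. E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* 22 (2009).
7. H. Bong and A. K. Kuchibhotla. Tight concentration inequality for sub-Weibull random variables with generalized Bernstein Orlicz norms. arXiv:2302.03850.
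8. Y. Shen and J. Lv. Sharp concentration inequalities: phase transition and mixing of Orlicz tails with variance. arXiv:2603.25934.
9. H. Xu, S. Guerrier, R. Li and Y. Ke. On tail-robust autocovariance matrix estimation for high-dimensional and potentially nonstationary time series. arXiv:2609.04418.
10. S. Janson and A. Ruciński. The deletion method for upper tail estimates. *Combinatorica* 24 (2004).
11. N. Papadatos. Optimal moment inequalities for order statistics from nonnegative random variables. arXiv:1806.05095.
12. B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* 18 (2008).
13. B. Delyon. Exponential inequalities for sums of weakly dependent variables. *Electron. J. Probab.* 14 (2009).
14. O. Catoni. Challenging the empirical mean and empirical variance: a deviation study. *Ann. Inst. H. Poincaré Probab. Statist.* 48 (2012).
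15. W. B. Wu. Nonlinear system theory: another look at dependence. *Proc. Natl. Acad. Sci. USA* 102 (2005).
16. W. Liu, H. Xiao and W. B. Wu. Probability and moment inequalities under dependence. *Statist. Sinica* 23 (2013).
17. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
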